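\documentclass[oneside]{amsart}
\usepackage{amssymb}
\def\gg{\mathfrak g}
\def\gh{\mathfrak h}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\la{\langle}
\def\ra{\rangle}
\def\vep{\varepsilon}
\def\supp{\operatorname{supp}}
\newtheorem{Pro}{Proposition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Supports of irreducible weight modules of direct limit Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets of weights are supports of irreducible weight modules
over a root reductive direct limit Lie algebra, for instance over $A(\infty)$,
$B(\infty)$, $C(\infty)$ or $D(\infty)$. Dimitrov and Penkov described such a
support as an increasing union of polyhedral sets and asked which unions occur.
We prove that there are exactly two obstructions, called walls and flats.
Equivalently, a set is a support if and only if it can be approximated from
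inside by supports in finite rank. We also show that a pseudo highest weight
module is not determined by its support.

Key words (2020 MSC): Primary 17B10, 17B65.
\end{abstract}
\maketitle

\section*{Introduction}
This paper classifies the supports of the irreducible weight modules, with
arbitrary weight multiplicities, over a root reductive direct limit Lie algebra
$\gg$. For finite-dimensional $\gg$ the shape of a support is given by the
parabolic induction theorem of S. Fernando and V. Futorny, see \cite{Fe},
\cite{Fu} and \cite{DMP}. I. Dimitrov and I. Penkov \cite{DP} found that
parabolic induction fails in the limit. They showed that an irreducible weight
module nevertheless has a shadow, that every shadow occurs, and that the support
is an increasing union of sets of the finite-dimensional kind
\cite[Theorem 8]{DP}. This is a necessary condition, and they posed the problem
of finding all supports with a given shadow. Later work treats special classes
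of modules. D. Grantcharov and I. Penkov \cite{GP} classified the irreducible
modules with bounded multiplicities (see also L. Calixto \cite{C}), and they
report an unpublished classification by Dimitrov for $A(\infty)$ and finite
multiplicities. Weights of highest weight modules in finite rank were studied by
A. Khare \cite{K} and by G. Dhillon and A. Khare \cite{DK}. We know of no earlier
converse to the theorem of Dimitrov and Penkov.

Our main result, Theorem \ref{main}, solves their problem. A union of the above
kind is a support if and only if it has no wall and no flat. Both obstructions
are read off from the set itself, and they extend the conditions under which a
root acts locally finitely on a highest weight module, cf.
\cite[Proposition 8]{DP}. It follows that being a support is a local property,
and that an increasing union of supports is again a support.

The difficulty is existence. The evident irreducible modules of finite rank need
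not embed into one another, and when they do their limit can be too small
(Example 2). We construct instead a sequence of weights, each of which implies
the presence of the preceding one in every irreducible module supported inside
the given set. In some directions a weight alone cannot do this, and it has to
be marked by the requirement that certain root vectors annihilate a vector of
that weight. The cuspidal directions are supplied at the end by O. Mathieu's
twisted localization \cite{M}. The use of generic parameters to force
cuspidality follows \cite{DP}.

Dimitrov and Penkov also asked whether a pseudo highest weight module is
determined by its support. The last section answers this in the negative.

The sections are as follows.

1. Generalities on roots, shadows and blocks.

2. Polyhedral sets.

3. The shadow of a local support.

4. Marked weights.

5. Raising a marked weight.

6. The supports of irreducible weight modules.

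7. Pseudo highest weight modules.

\section{Generalities on roots, shadows and blocks}
We work over $\C$ and put $\Z_+=\{0,1,\dots\}$. For complex numbers, $a\le b$
means $b-a\in\Z_+$. Throughout, $\gg$ is a root reductive direct limit Lie
algebra in the sense of \cite{DP}, with Cartan subalgebra $\gh$, roots $\Delta$,
root lattice $Q$ and enveloping algebra $U$. For a root $\alpha$ we fix root
vectors $e_\alpha$, $f_\alpha$ of weights $\alpha$, $-\alpha$. We write
$\la x,\alpha\ra$ for the value of $x\in\gh^*$ on the coroot and $s_\alpha$ for
the reflection. On an irreducible weight module a root vector is injective or
locally nilpotent. If $e_\alpha$ and $f_\alpha$ are both locally nilpotent, the
support is $s_\alpha$-stable.

By \cite[Theorem 1]{DP}, $\Delta$ has countably many irreducible components,
each finite or of type $A(\infty)$, $B(\infty)$, $C(\infty)$, $D(\infty)$. We
write the roots of an infinite component as $(i,j)=\vep_i-\vep_j$. Outside type
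$A$ the indices carry an involution with $\vep_{-i}=-\vep_i$, so that
$(i,j)=(-j,-i)$. The index $0$ occurs only in type $B$, and $(i,-i)$ is a root
only in type $C$. In type $A$ the role of the rewriting $(i,j)=(-j,-i)$ is played
by renaming each $\vep_i$ as $-\vep_{-i}$. The coordinates of a weight $x$ are
$x_i$, and for a set $A$ of indices we put $\theta_A(q)=\sum_{i\in A}q_i$,
$q\in Q$.

A {\it standard subsystem} $\Phi$ is a finite union of finite components and of
sets $\Delta\cap\{(i,j)\mid i,j\in J\}$, at most one for each infinite component.
Here $J$ is finite, is symmetric outside type $A$, and contains $0$ in type $B$.
Let $\gg_\Phi$ be the sum of $\gh$ and the root spaces of $\Phi$. ``For large
$\Phi$'' means for all standard $\Phi$ containing a suitable finite set of roots.

A {\it shadow} is a partition
$\Delta=\Delta^F\sqcup\Delta^I\sqcup\Delta^+\sqcup\Delta^-$ in which
$\Delta^-=-\Delta^+$, the sets $\Delta^F$ and $\Delta^I$ are symmetric and
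orthogonal to each other, and $\Delta\setminus\Delta^-$ is closed under sums
that are roots. Let $Q^F$, $Q^I$ be the lattices spanned by $\Delta^F$,
$\Delta^I$, and let $W^F$ be the Weyl group of $\Delta^F$. The {\it class} of
$\alpha\in\Delta^+$ is $[\alpha]=\Delta^+\cap(\alpha+Q^F)$.

Fix a shadow and a positive system $R\supset\Delta^+$, and put $Q^+=\Z_+R$. In an
infinite component $R$ is given by a linear order on the indices, reversed by
the involution, with $(i,j)\in R$ for $i<j$. The shadow cuts this order into
intervals, the {\it blocks}: a root lies in $\Delta^F\cup\Delta^I$ exactly when
its indices are in one block (\cite[Propositions 3, 4]{DP}, see also \cite{C}).
In type $D$ a middle pair $\{i,-i\}$ counts as two blocks, which may be
interchanged. A block $B$ is {\it central} if $B=-B$ and {\it positive} if it
precedes $-B$; in type $A$ all blocks are positive. The order inside the blocks
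is free. We always choose it so that a block with more than one element has two
first and two last elements.

The base of $\Phi\cap R$ is $F_\Phi\sqcup I_\Phi\sqcup P_\Phi$, the three parts
lying in $\Delta^F$, $\Delta^I$, $\Delta^+$. Let $\omega^\Phi_\alpha$ be the
coordinate functions of this base. Let $P$ be the set of roots in $\Delta^+$
which are not sums of two roots of $R$. A root $(a,b)\in\Delta^+$ is {\it wide}
if infinitely many blocks lie between $a$ and $b$. The following facts are read
off from the orders.

(A) For $\beta\in P$ and large $\Phi$, the $\omega^\Phi_\beta$ are restrictions
of one linear function $\omega_\beta:Q\to\Z$.

(B) Let $E$ be a union of finitely many elements of $P$ and finitely many
components of $\Delta^I$. For large $\Phi$, the expansion of a root of
$P_\Phi\setminus E$ in the base of any larger standard subsystem involves no root
of $E$.

(C) Call $\Phi$ {\it full} if each root of $P_\Phi$ is wide or lies in $P$.
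Every finite set of roots lies in a full $\Phi$. Indeed, add to $J$ the two first
and two last elements of each block which meets $J$, or which lies in a finite
interval of blocks whose ends meet $J$.

(D) If $\beta\in P$ lies in an infinite component and is orthogonal to
$\Delta^I$, then $[\beta]$ consists of the roots $(a,b)$, $a\in B$, $b\in B'$,
for two adjacent blocks $B<B'$.

Call $\mu\in\gh^*$ {\it $\Phi$-dominant} if $\la\mu,\alpha\ra\in\Z_+$ for
$\alpha\in F_\Phi$. Let then $D_\Phi(\mu)$ be the set of weights of the
finite-dimensional irreducible $\gg_{\Phi\cap\Delta^F}$-module with highest
weight $\mu$, and put
$$K_\Phi(\mu)=D_\Phi(\mu)+\Z_+\bigl(\Phi\cap(\Delta^-\cup\Delta^I)\bigr).$$
With $w$ running over the Weyl group of $\Phi\cap\Delta^F$, we have (cf. the
slice decomposition in \cite{K}, \cite{DK})
\begin{equation}\label{K}
\begin{split}
K_\Phi(\mu)&=\bigcup_{\pi\in\Z_+P_\Phi}D_\Phi(\mu-\pi)+\Z I_\Phi\\
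&=\{x\in\mu+\Z\Phi\mid \omega^\Phi_\alpha(\mu-wx)\ge0
\text{ for all $w$ and all }\alpha\in F_\Phi\cup P_\Phi\}.
\end{split}
\end{equation}
Indeed, the last set contains $K_\Phi(\mu)$, and it lies in the union by the usual
description of $D_\Phi$. The union lies in $K_\Phi(\mu)$ because
$D_\Phi(\nu+\nu')\subset D_\Phi(\nu)+D_\Phi(\nu')$ and
$D_\Phi(-\alpha)\subset-[\alpha]$ for $\alpha\in P_\Phi$.

For $z\in K_\Phi(\mu)$ we use the notation
$$c_\alpha=\omega^\Phi_\alpha(\mu-z),\qquad
z^\mu=z+\sum_{\alpha\in F_\Phi}c_\alpha\alpha .$$

\begin{Lem}\label{lift}
{\rm (i)} The weight $z^\mu$ is $\Phi$-dominant and $z\in D_\Phi(z^\mu)$. If
$k_\alpha\le c_\alpha$ for $\alpha\in P_\Phi$, then
$z^\mu+\sum k_\alpha\alpha\in K_\Phi(\mu)$.

{\rm (ii)} If $\alpha\in P_\Phi$ and $c_\alpha>0$, then $z+\delta\in K_\Phi(\mu)$
for some $\delta\in[\alpha]$.
\end{Lem}

{\it Proof.} (i) restates (\ref{K}). For (ii) use
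$D_\Phi(z^\mu)\subset D_\Phi(z^\mu+\alpha)+D_\Phi(-\alpha)$. \qed

We need the parabolic induction theorem in the following form, see \cite{DMP} and
\cite[Section 3]{DP}: {\it the support of any irreducible weight
$\gg_\Phi$-module is a set $K_\Phi(\mu)$, formed with respect to some shadow on
$\Phi$.}

\section{Polyhedral sets}
A set $S\subset\gh^*$ is {\it polyhedral} for a given shadow if

(P1) $S$ is the union of an increasing sequence of sets $K_{\Phi_n}(\mu_n)$,
where the $\Phi_n$ increase and exhaust $\Delta$;

(P2) $S\cap(x+\Z_+\alpha)$ is finite for all $x\in S$ and
$\alpha\in\Delta^F\cup\Delta^+$.

Such a set is stable under $W^F$ and under adding roots of
$\Delta^-\cup\Delta^I$. For $\delta\in\Delta^F\cup\Delta^+$ each
{\it $\delta$-string} $S\cap(x+\Z\delta)$ has no gaps and has a top, and
\begin{equation}\label{step}
u\in S,\quad 0\le k\le\la u,\delta\ra\quad\Longrightarrow\quad u-k\delta\in S.
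\end{equation}
A finite subset of $S$ lies, for every large $\Phi$, in some
$K_\Phi(\mu)\subset S$: take for $\mu$ the $\Phi$-dominant conjugate of a
suitable $\mu_n$.

We evaluate linear functions on $Q$ at points of $S$ by fixing an origin in $S$.
An integer-valued linear function $\xi$ is {\it bounded} if it is bounded above
on $S$, and then $S^\xi$ is the set where it is maximal. A root $\beta\in P$ is
{\it bounded} if $\omega_\beta$ is. Here are the two obstructions.

A {\it wall} of $S$ is a bounded root $\beta\in P$ such that
$\la x,\beta\ra\in\Z_+$ for all $x\in S^{\omega_\beta}$.

A {\it flat} of $S$ is a pair $(y,Y)$, where $y\in S$ and $Y$ is the union of an
interval of at least five positive blocks, such that $\la y,\delta\ra=0$ and
$y+\delta\notin S$ for all $\delta=(i,j)$ with $i<j$ in $Y$.

Since $S+Q^I=S$, the roots involved in a wall or a flat are orthogonal to
$\Delta^I$. A change of $R$ replaces a wall by a $W^F$-conjugate with the same
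function $\omega_\beta$, and it does not affect flats. So the absence of walls
and flats does not depend on $R$. For the rest of this section $S$ is polyhedral.

\begin{Lem}\label{res}
Let $\beta\in P$ be unbounded, $z\in S$ and $c\in\Z_+$.

{\rm (i)} Infinitely many $\delta\in[\beta]$ satisfy $z+\delta\in S$. Hence
$z+\delta_1+\dots+\delta_c\in S$ for some distinct
$\delta_i\in[\beta]\setminus\{\beta\}$.

{\rm (ii)} There is $x\in S$ such that, if $\Phi$ is large and
$x,z\in K_\Phi(\mu)\subset S$, then $z^\mu+c\beta\in S$ and
$\la z^\mu,\beta\ra\le\la z,\beta\ra-c$.
\end{Lem}

{\it Proof.} (i) By Lemma \ref{lift}(ii) we can add arbitrarily many roots of
$[\beta]$ to $z$ without leaving $S$. Any of them can be subtracted again, and
(P2) bounds the number of repetitions of each single root. This proves the first
claim, and iteration gives the second.

(ii) Take $x=z+\delta_1+\dots+\delta_c$ and $x'=x-c\beta$. Each $\delta_i-\beta$
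is a sum of roots of $F_\Phi$, one of which is adjacent to $\beta$. So
$\la x',\beta\ra\le\la z,\beta\ra-c$. It remains to note that
$z^\mu=(x')^\mu\in x'+\Z_+F_\Phi$ and $c_\beta\ge c$. \qed

\begin{Lem}\label{face}
{\rm (i)} The system $R$ can be chosen so that, for each infinite block $B$ with
roots in $\Delta^F$, there is an initial segment $A$ of the indices with
$\emptyset\ne A\cap B\ne B$ and $\theta_A$ bounded.

{\rm (ii)} Let $\xi$ be bounded and non-negative on $R$, and let $C$ be an
irreducible component of $\Delta\cap\ker\xi$. If $x,x'\in S^\xi$, then
$x'-x=q+q'$, where $q\in\Z C$ and $q'$ is in the span of the other components,
and $x+q\in S^\xi$.
\end{Lem}

{\it Proof.} (i) By symmetry we may take $B$ positive or central. Choose a root
$\eta$ of $B$ and $x\in S$ with $x+\eta\notin S$. For large $n$, one of the
inequalities (\ref{K}) for $K_{\Phi_n}(\mu_n)$ holds at $x$ and fails at
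$x+\eta$. Its linear part is a positive multiple of some $\theta_{A_n}$, and
$\theta_{A_n}(u-x)<\theta_{A_n}(\eta)\le2$ for all $u\in K_{\Phi_n}(\mu_n)$. Along
a subsequence the $A_n$ converge to a set $A$ with $\theta_A$ bounded and
$\theta_A(\eta)>0$. The set $A$ consists of the indices preceding $B$ and of a
subset $A'$ of $B$ with $A'\cap-A'=\emptyset$. There is one exception: if $B$ is
the last positive block in type $D$, then $A'$ may be
$(B\setminus\{j\})\cup\{-j\}$. In that case we average $\theta_A$ with a
$W^F$-conjugate and obtain $A'=B\setminus\{j,j'\}$. Now order $B$ so that $A'$
comes first.

(ii) Take $K_\Phi(\mu)\subset S$ containing $x$ and $x'$. Then $\mu\in S^\xi$.
By (\ref{K}), $K_\Phi(\mu)\cap S^\xi$ is the set $K$ attached to $\mu$ and the
root system $\Phi\cap\ker\xi$. This set is a product over the components. \qed

\section{The shadow of a local support}
A non-empty set $S\subset\gh^*$ is a {\it local support} if for each finite
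$X\subset S$ there are arbitrarily large $\Phi$ and irreducible weight
$\gg_\Phi$-modules $N$ with $X\subset\supp N\subset S$. The next observation is
from \cite{DP}.

\begin{Pro}\label{local}
The support of an irreducible weight $\gg$-module $M$ is a local support.
\end{Pro}

{\it Proof.} Fix a weight vector $m\neq0$. For $x\in X$ choose $u_x,u'_x\in U$
with $u_xm\in M^x$ and $u'_xu_xm=m$. For large $\Phi$ these elements lie in
$U(\gg_\Phi)$, and any irreducible quotient of $U(\gg_\Phi)m$ will do. \qed

The first part of the following proposition extends Theorems 2, 3 and 8 of
\cite{DP} from modules to local supports.

\begin{Pro}\label{nec}
A local support $S$ is polyhedral for a unique shadow, and it has no walls and no
flats.
\end{Pro}

{\it Proof.} The set $S$ lies in one coset of $Q$, so it is countable. Choose an
increasing exhaustion $\Phi_n$ and irreducible weight $\gg_{\Phi_n}$-modules
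$N_n$ with supports $S_n\subset S$, such that each point of $S$ lies in almost
all $S_n$. Put $\Gamma=\{q\in Q\mid S+q\subset S\}$.

Let $\alpha\in\Delta\setminus\Gamma$ and $x\in S$. We show that
$S\cap(x+\Z_+\alpha)$ is finite. Choose $y\in S$ with $y+\alpha\notin S$, and write
$x-y$ as a sum of $r$ roots. For large $n$, (\ref{K}) applied to $S_n$ gives a
conjugate $\xi$ of a fundamental coweight with $\xi(u-y)<\xi(\alpha)$ for all
$u\in S_n$. Here $\xi(\alpha)\ge1$, and $|\xi|\le6$ on roots. So
$x+k\alpha\in S_n$ implies $k\le6r$, independently of $n$. In particular, a root
lies in $\Gamma$ as soon as a positive multiple of it does.

The only possible shadow is now
$$\Delta^I=\Delta\cap\Gamma\cap-\Gamma,\qquad
\Delta^-=-\Delta^+=(\Delta\cap\Gamma)\setminus\Delta^I,$$
with $\Delta^F$ the remaining roots. For $\eta\in\Delta^F\cap\Phi_n$ the
$\eta$-strings of $S_n$ are finite, so $s_\eta S_n=S_n$. Hence $S$ and $\Gamma$
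are $W^F$-stable. If $\gamma\in\Delta^I$, then
$\pm(\gamma-s_\eta\gamma)\in\Gamma$, so $\gamma\perp\eta$. Suppose that
$\gamma=\alpha+\beta\in\Delta^-$ with $\alpha,\beta\in\Delta\setminus\Delta^-$.
If $-\alpha\in\Gamma$, then $\beta\in\Gamma$, so $\beta\in\Delta^I$ and
$-\gamma\in\Gamma$, which is false. By symmetry $\alpha,\beta\in\Delta^F$. Then
the orbit of $\gamma$ under the group generated by $s_\alpha,s_\beta$ has sum
zero, and again $-\gamma\in\Gamma$. So we do have a shadow, and (P2) holds.

By the parabolic induction theorem, $S_n=D_n+\Z_+\Gamma_n$ with
$\Gamma_n\subset\Gamma\cap\Phi_n$. Here $D_n$ is the set of weights of a
finite-dimensional irreducible module for a subsystem containing
$\Delta^F\cap\Phi_n$. Let $\mu_n$ be its highest weight with respect to $R$. Then
$D_{\Phi_n}(\mu_n)\subset D_n\subset K_{\Phi_n}(\mu_n)$ by (\ref{K}), whence
$$\mu_n\in S_n\subset K_{\Phi_n}(\mu_n)\subset S.$$
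Passing to a subsequence gives (P1).

We claim: $(*)$ {\it if $\alpha\in P_{\Phi_n}$ is orthogonal to $I_{\Phi_n}$ and
$k=\la\mu_n,\alpha\ra\in\Z_+$, then $s_\alpha S_n=S_n$.} Let $N'$ be the sum of
the weight spaces of $N_n$ with weights in $\mu_n+Q^I$. The space
$f_\alpha^{k+1}N'$ is stable under $\gg_{\Phi_n\cap\Delta^I}$ and is killed by
$e_{\alpha'}$ for all $\alpha'\in F_{\Phi_n}\cup P_{\Phi_n}$. So the submodule it
generates does not have the weight $\mu_n$, and is zero. Thus $f_\alpha$ is
locally nilpotent on $N_n$. So is $e_\alpha$, and $(*)$ follows.

If $\beta$ is a wall, then $\mu_n\in S^{\omega_\beta}$ for large $n$, and $(*)$
gives $s_\beta S=S$. This is impossible for $\beta\in\Delta^+$.

Let $(y,Y)$ be a flat. Choose five blocks of $Y$ and a root $\beta$ joining the
second to the third. For large $n$, consider the coefficient $c_\alpha$ of
$\mu_n-y$ at a simple root $\alpha$ of $\Phi_n$ with both indices in $Y$. It is
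zero: by Lemma \ref{lift}(i) if $\alpha\in\Delta^F$, and by Lemma \ref{lift}(ii)
if $\alpha\in\Delta^+$. The simple roots occurring in $\beta$, and all their
neighbours, are of this kind. So $\mu_n$ is orthogonal to the simple roots
occurring in $\beta$. By $(*)$ and $W^F$-stability we get $s_\beta S_n=S_n$, and
the same contradiction. \qed

\section{Marked weights}
In Sections 4 and 5, $S$ is a polyhedral set without walls and flats, and $R$ is
chosen as in Lemma \ref{face}(i). Each component $C$ of $\Delta^I$ has a highest
root $\gamma_C$, by our convention on orders. Call a root $\alpha$ {\it integral}
if $\la x,\alpha\ra\in\Z$ for $x\in S$. We make an assumption which will be
removed in Section 6:

(G) Every integral root is orthogonal to all the $\gamma_C$.

An integral root of $P$ is then orthogonal to $\Delta^I$, since $\gamma_C$
involves all simple roots of $C\cap\Phi$ for large $\Phi$.

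Let $\beta\in P$ be integral and unbounded. Its class is infinite, so
$\beta=(k,l)$ joins adjacent blocks $B<B'$ as in (D). If one of them has a single
element, we rewrite $\beta$ so that $B'=\{l\}$. Then $B$ is infinite with last
element $k$, and we put $\theta=\theta_{\{i\mid i\le l\}}$. We call $\beta$
{\it enclosed} if $B'=\{l\}$ and $\theta$ is bounded.

For enclosed $\beta$ let $\xi=\theta+\theta_A$, with $A$ attached to $B$ by Lemma
\ref{face}(i). This function is bounded and non-negative on $R$, so
$\xi(\beta)=0$ by Lemma \ref{res}(i). The component $C_\beta$ of
$\Delta\cap\ker\xi$ containing $\beta$ uses only indices from $B\cup\{l\}$. Hence
$C_\beta\subset\Delta^F\cup\pm[\beta]$. Put
$$S_\beta=\{z\in S^\xi\mid s_\delta y\in S\text{ for all }\delta\in C_\beta
\text{ and all }y\in S^\xi\text{ with }\omega_\beta(y)\ge\omega_\beta(z)\}.$$
This set may be empty. If $\beta$ is not enclosed, put $S_\beta=S$. In either
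case $(S_\beta+Q^+)\cap S\subset S_\beta$.

A {\it marked weight} is a pair $(z,E)$ with $z\in S$, where $E$ is the union of
finitely many sets $C\cap R$, $C$ a component of $\Delta^I$, and of finitely many
integral unbounded roots $\beta\in P$ such that $z\in S_\beta$ and
$\la z,\beta\ra<0$.

A {\it test module} is a weight $\gg$-module $V$ with $\supp V\subset S$. For any
weight $x$ put
$$V^x_E=\{v\in V^x\mid e_\gamma v=0\text{ for all }\gamma\in E\}.$$
We write $(y,E')\to(x,E)$ if some $b\in U$ maps $V^y_{E'}$ into $V^x_E$ for every
test module $V$, and does so injectively when $V$ is irreducible. This relation
is transitive. A marked weight $(y,E')$ is {\it above} a marked weight $(z,E)$ if
$(y,E')\to(z,E)$, $E'\supset E$ and $y-z\in Q^+$. We say that $(y,E)$
{\it forces} $\alpha\in\Delta^+$ if $f_\alpha$ is injective on each irreducible
test module with $V^y_E\ne0$. If $(y,E')\to(x,E)$, then $(y,E')$ forces every root
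forced by $(x,E)$.

A root $\delta\in R\setminus\Delta^I$ is {\it admissible} for $E$ if
$\gamma-\delta\notin\Delta\cup\{0\}$ for all $\gamma\in E$. Then $f_\delta$
commutes with these $e_\gamma$, and $\la\delta,\gamma\ra\le0$. So $(z+\delta,E)$
is marked whenever $(z,E)$ is marked and $z+\delta\in S$. A root is admissible if
its expansions in large bases involve no root of $E$. This covers
$R\cap\Delta^F$, $P\setminus E$ and, by (B), $P_\Phi\setminus E$ for large $\Phi$.
A root $(i,j)$ with $i,j\neq0$ is also admissible if $\pm i,\pm j$ are not indices
of roots of $E$.

\begin{Lem}\label{rules}
{\rm (i)} The pair $(y,E)$ forces $\alpha\in\Delta^+$ if $s_\alpha y\notin S$, or
if it is marked and $\alpha\in E$. If it forces $\alpha$, then it forces all roots
of $\Delta^+$ in $\alpha+Q^F+\Z_+\Delta^+$.

{\rm (ii)} Let $\delta$ be admissible. Then $(y,E)\to(y-k\delta,E)$ for
$0\le k\le\la y,\delta\ra$. If $(y,E)$ forces $\delta$ and $(y,E)\to(x,E)$, then
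$(y,E)\to(x-\delta,E)$.

{\rm (iii)} If $z\in K_\Phi(\mu)\subset S$, then $(z^\mu,E)\to(z,E)$. If $(z,E)$
is marked, then $(z^\mu,E)$ is above it.
\end{Lem}

{\it Proof.} By (P2), $e_\delta$ is locally nilpotent on test modules for
$\delta\in\Delta^F\cup\Delta^+$. The first claim of (i) and all of (ii) follow
from the representation theory of $sl(2)$, with $b$ a power of $f_\delta$.

An irreducible test module $V$ has its own shadow, by Propositions \ref{local}
and \ref{nec}. We have $\Delta^F\subset\Delta^F_V$, and a root $\alpha\in\Delta^+$
lies in $\Delta^+_V$ or in $\Delta^F_V$ according as $f_\alpha$ is injective or
not. On each $\Z\Phi$ there is a linear function which vanishes on $\Delta^F_V$
and is positive on $\Delta^+_V$. This gives the second claim of (i).

Every weight of $D_\Phi(z^\mu)$ is reached from $z^\mu$ by steps (\ref{step})
with $\delta\in F_\Phi$. So (iii) follows from (ii). \qed

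\begin{Lem}\label{limit}
If each of the marked weights $(z_1,E_1),(z_2,E_2),\dots$ is above the preceding
one, there is an irreducible test module $V$ with $V^{z_j}_{E_j}\ne0$ for all $j$.
\end{Lem}

{\it Proof.} For a marked weight $(z,E)$ let $X(z,E)=U/L$. Here $L$ is the left
ideal generated by $h-z(h)$ for $h\in\gh$, by $e_\gamma$ for $\gamma\in E$, and by
all elements of weight $x-z$ with $x\notin S$. This is a test module, and
$\operatorname{Hom}(X(z,E),V)=V^z_E$ for test modules $V$.

We check that $X(z,E)\neq0$. An expression for $1\in L$ would lie in some
$U(\gg_\Phi)$. Take the finite-dimensional irreducible
$\gg_{\Phi\cap\Delta^F}$-module with extreme weight $z$, let the roots of
$R\setminus\Delta^F$ act by zero, and induce to $\gg_\Phi$. The result has support
in $S$, and its extreme vector of weight $z$ is killed by all the generators
involved. This is a contradiction.

The element $b$ for the $j$-th step gives a homomorphism
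$X(z_j,E_j)\to X(z_{j+1},E_{j+1})$. If its cokernel were non-zero, it would have
an irreducible quotient in which $b$ kills the generator, contrary to
injectivity. So these maps are surjective. A direct limit of non-zero cyclic
modules along surjections is non-zero and cyclic. Let $V$ be an irreducible
quotient of it. Each $X(z_j,E_j)$ maps onto $V$. \qed

\section{Raising a marked weight}
We treat in turn the wide, the bounded and the unbounded roots. In this section
$(z,E)$ is an arbitrary marked weight.

\begin{Lem}\label{wide}
If $\alpha$ is wide, some $(y,E)$ above $(z,E)$ forces $\alpha$.
\end{Lem}

{\it Proof.} After rewriting $\alpha=(a,b)$ if necessary, we find a union $Y$ of
an infinite interval of positive blocks strictly between $a$ and $b$, such that
$\pm Y$ contains no index of $\alpha$ or of a root of $E$. By roots of $Y$ we mean
the $(i,j)$ with $i<j$ in $Y$. By Lemma \ref{rules}(i) it suffices to force one
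root of $Y$ lying in $\Delta^+$. If $Y$ has roots in $\Delta^I$, then by (G) it
has a non-integral root in $\Delta^+$, and $(z,E)$ forces it. So assume that it
has none. All roots of $Y$ are then admissible.

For $Y'\subset Y$ let $T(y,Y')$ be the set of points of $S$ from which $y$ is
reached by steps (\ref{step}) along roots of $Y'$. Every point of $T(z,Y)$ is
above $z$. We are done unless $s_\delta y\in S$ for all $y\in T(z,Y)$ and all
roots $\delta$ of $Y$. Assume this, and let $y\in T(z,Y)$. We record two
consequences.

(a) If $\delta$ is a root of $Y'$ and $t=y+k\delta$ is the top of the
$\delta$-string, then $\la t,\delta\ra\ge k$. Hence $t\in T(y,Y')$.

(b) Let $i_1<i_2<i_3<i_4$ lie in distinct blocks of $Y$, and suppose that
$y+(i_1,i_2)$ and $y+(i_3,i_4)$ are not in $S$. Let $Y'$ be the union of the
blocks strictly between those of $i_2$ and $i_3$. Then
$y_{i_1}\ge y'_i\ge y_{i_4}$ for all $y'\in T(y,Y')$ and $i\in Y'$.

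Indeed, if $y'+(i_1,i)\in S$, then $y'+(i_1,i_2)\in S$. The steps leading from
$y'$ to $y$ are orthogonal to $(i_1,i_2)$, so they would give $y+(i_1,i_2)\in S$.
Thus $y'$ is the top of its $(i_1,i)$-string, and (a) gives the first inequality.
The second is symmetric.

Passing to the tops of two strings, we obtain $y$ as in (b) with $Y'$ containing
at least four blocks.

Suppose that $Y'$ has infinitely many blocks. Choose $j_1<\dots<j_r$ in distinct
blocks of $Y'$ and pass repeatedly to tops of $(j_s,j_{s+1})$-strings. By (b) the
process stops, at a point $y'$ with
$y_{i_1}\ge y'_{j_1}\ge\dots\ge y'_{j_r}\ge y_{i_4}$. For large $r$, nine
consecutive coordinates among these are equal. Apply (b) to $y'$ and to the first
two and last two of the nine indices. We get an interval $Y''$ of at least five
blocks on which all points of $T(y',Y'')$ have one and the same constant value.
So $T(y',Y'')=\{y'\}$, and by (a) the pair $(y',Y'')$ is a flat. This is excluded.

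Suppose that $Y'$ has finitely many blocks. Let $\beta_-,\beta,\beta_+\in P$ join
four consecutive ones. For $y'\in T(y,Y')$ and $y'\in K_\Phi(\mu)\subset S$, let
$y''$ be obtained by adding to $y'$ those terms of $(y')^\mu-y'$ which are
multiples of roots of $Y'$. Then $y''\in T(y,Y')$ and
$\la y'',\beta\ra=\la(y')^\mu,\beta\ra$. If $\beta$ is unbounded, Lemma
\ref{res}(ii) makes this number arbitrarily negative, contrary to (b).

If $\beta$ is bounded, it is not a wall, so there is $x\in S^{\omega_\beta}$ with
$\la x,\beta\ra\notin\Z_+$. By Lemma \ref{lift}(ii) and (a) we can choose $y'$ so
that $\omega_{\beta_-},\omega_\beta,\omega_{\beta_+}$ are at least as large at
$y'$ as at $x$. Choose $K_\Phi(\mu)$ containing $x$ as well. Then $y''-x$ has
coefficient zero at $\beta$ and non-negative coefficients at its neighbours. So
$y''+\beta\notin S$ and $\la y'',\beta\ra\notin\Z_+$, contrary to (a). \qed

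\begin{Lem}\label{bounded}
If $\beta\in P$ is bounded, some $(y,E)$ above $(z,E)$ has
$y\in S^{\omega_\beta}$.
\end{Lem}

{\it Proof.} It is enough to increase $\omega_\beta$ when
$z\notin S^{\omega_\beta}$. Choose $x\in S^{\omega_\beta}$ with
$\la x,\beta\ra\notin\Z_+$, a large $\Phi$, and $K_\Phi(\mu)\subset S$ containing
$x$ and $z$. We may replace $z$ by $z^\mu$. Then $c_\beta>0$, and
$t=z+c_\beta\beta$ is the top of the $\beta$-string through $z$. If
$\la t,\beta\ra\notin\Z_+$, then $(t,E)$ forces $\beta$. If $s_\beta z\in S$, then
$\la t,\beta\ra\ge c_\beta$. In both cases $(t,E)$ is above $(z,E)$.

So let $\la t,\beta\ra\in\Z_+$ and $s_\beta z\notin S$. Then $\beta$ is integral,
hence orthogonal to $\Delta^I$, and $\la\mu,\beta\ra\le\la x,\beta\ra<0$.
Therefore $c_\alpha>0$ for some neighbour $\alpha\in P_\Phi$ of $\beta$.

If $\alpha\notin E$, put $\delta=\alpha+\beta$. This root is admissible, and
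$z+\delta\in S$. Since $s_\beta\delta\in\Z_+\Delta^+$ and $s_\beta z\notin S$, we
have $s_\beta(z+\delta)\notin S$. So $(z+\delta,E)$ forces $\beta$.

If $\alpha\in E$, use Lemma \ref{res}(i) to choose
$\alpha'\in[\alpha]\setminus\{\alpha\}$ with $z+\beta+\alpha'\in S$. Then
$\delta=\beta+\alpha'$ is a root, as $\la\alpha',\beta\ra<0$. Since Dynkin diagrams
have no cycles, the simple roots occurring in $\delta-\alpha$ form a disconnected
set. So $\delta$ is admissible, and $(z+\delta,E)$ forces $\alpha$.

In either case $(z+\delta,E)$ forces $\delta$, and is therefore above $(z,E)$.
\qed

\begin{Lem}\label{most}
Let $Q^u$ be the lattice spanned by the unbounded roots of $P$. For each $x\in S$
there is $(y,E)$ above $(z,E)$ with $y-x\in Q^++Q^I+Q^u$. In particular, if $\xi$
is bounded and non-negative on $R$, we can achieve $y\in S^\xi$.
\end{Lem}

{\it Proof.} Take a large full $\Phi$ and $K_\Phi(\mu)\subset S$ containing $x$
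and $z$. Let $z'=z^\mu+\sum c_\alpha\alpha$, the sum being over the wide roots of
$P_\Phi$. By Lemma \ref{wide} some $(y,E)$ above $(z',E)$ forces all these roots.
By Lemma \ref{rules} it is above $(z,E)$. Raising it further by Lemma
\ref{bounded}, we get $\omega_\beta(y-\mu)\ge0$ for all bounded
$\beta\in P\cap\Phi$. Then $y-\mu\in Q^++Q^I+Q^u$, while $\mu-x\in Q^++Q^I$. The
last claim holds because $\xi$ vanishes on $Q^I$ and, by Lemma \ref{res}(i), on
$Q^u$. \qed

\begin{Lem}\label{unbounded}
If $\beta\in P$ is unbounded, some $(y,E')$ above $(z,E)$ forces $\beta$ and has
$\omega_\beta(y)>\omega_\beta(z)$.
\end{Lem}

{\it Proof.} If $\beta$ is not integral, every pair forces it, and we take
$y=z^\mu+\beta$ for a suitable $\mu$. Let $\beta=(k,l)$ be integral, with the
notation of Section 4. If it is enclosed, we may assume $z\in S^\xi$ by Lemma
\ref{most}. There are five cases.

{\it Case 1: $\beta\notin E$ and $S_\beta\ne\emptyset$.} For any $c>0$, Lemma
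\ref{res}(ii) gives $\mu$ such that $y=z^\mu+c\beta\in S$ and $\la y,\beta\ra<0$.
For large $c$ we have $y\in S_\beta$. Then $(y,E\cup\{\beta\})$ is marked and
forces $\beta$, and $f_\beta^c$ shows that it is above $(z^\mu,E)$.

{\it Case 2: $S_\beta=\emptyset$.} Then $\beta$ is enclosed and $\beta\notin E$.
By Lemma \ref{res}(i), $\omega_\beta$ is unbounded on $S^\xi$. So there are
$y\in S^\xi$ and $\delta\in C_\beta\cap[\beta]$ with $s_\delta y\notin S$ and
$c=\omega_\beta(y-z)>0$. By Lemma \ref{face}(ii) we can move $y$ into
$z+\Z C_\beta$ along the other components, keeping both properties. Now
$y\in z+c\beta+Q^F$. If $y,z\in K_\Phi(\mu)\subset S$, then
$y^\mu=z^\mu+c\beta$. Since $(y^\mu,E)\to(y,E)$, the pair $(y^\mu,E)$ forces
$\delta$, hence $\beta$. So it is above $(z,E)$.

In Cases 3 and 4 we find an admissible root
$\delta\in\beta+Q^F+\Z_+\Delta^+$ with $z+\delta\in S$. As $\beta\in E$, the marked
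weight $(z+\delta,E)$ then forces $\delta$, and is as required.

{\it Case 3: $\beta\in E$, and both blocks have more than one element.} A root
$(a,b)\in[\beta]$ with $\{a,-b\}\cap\{k,-l\}=\emptyset$ is admissible. Suppose
that no such root can be added to $z$. By Lemma \ref{res}(i), after rewriting if
necessary, there are points
$$x=z+(a_1,l)+\dots+(a_c,l)\in S$$
with distinct $a_i$ and arbitrarily large $c$. Fix $b\in B'\setminus\{l,-k\}$ with
$(l,b)\in\Delta^F$. This is possible because $-k\in B'$ only if $B'=-B$, and then
$B'$ is infinite. Discard the $a_i$ equal to $\pm k,\pm l,\pm b$. For large $c$ we
have $\la x,(l,b)\ra<0$, so $x+(l,b)\in S$. Subtracting the $(a_i,l)$, $i\ge2$,
gives $z+(a_1,b)\in S$, a contradiction.

{\it Case 4: $\beta\in E$, $B'=\{l\}$, and $\theta$ is unbounded.} Call an index
new if it is non-zero and is not, up to sign, an index of a root of $E$. Choose a
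new $a\in B$ with $x=z+(a,l)\in S$. It suffices to find a new $j>l$, $j\neq-a$,
with $x+(l,j)\in S$, for then $\delta=(a,j)$ works. The function $\theta$ is
non-negative on $R$ and vanishes on $\Delta^F\cup\Delta^I$. For large $\Phi$, if
$\alpha\in P_\Phi$ and $\theta(\alpha)>0$, all roots of $[\alpha]$ have the form
$(l,j)$.

If some block immediately follows $l$, these $\alpha$ lie in $P$ and $\theta$ is
a positive combination of their $\omega_\alpha$. One of them is unbounded, and
Lemma \ref{res}(i) gives infinitely many $j$ in one block with roots in
$\Delta^F$. If no block immediately follows $l$, take $\Phi$ so large that the
block of the next index of $\Phi$ after $l$ consists of new indices other than
$-a$. Take $\mu$ with $\theta(\mu-x)>0$ and apply Lemma \ref{lift}(ii).

{\it Case 5: $\beta\in E$ is enclosed.} By Lemma \ref{res}(ii) we may assume that
$z+\beta\in S$ and $\la z,\beta\ra\le-2$. Choose $\delta=(a,l)$, $a\ne0,\pm k$,
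with $z+\beta+\delta\in S$. Since $z\in S^\xi$, we have $\delta\in C_\beta$. Put
$\eta=(a,k)\in R\cap\Delta^F$, and let $y=z+\delta+j\eta$ be the top of the
$\eta$-string through $z+\delta$. The point
$s_\eta z+\delta=s_\eta(z+\beta+\delta)-\beta$ lies in $S$. So
$j\ge-\la z,\eta\ra$, and Lemma \ref{rules}(ii) gives $(y-\delta,E)\to(z,E)$.

Put $m=\la y,\beta\ra$ and $d=\la y,\delta\ra$. Then $m<0$, and $(y,E)$ is marked.
From $y+\eta\notin S$ we get $y+\delta\notin S$. As $y\in S_\beta$, this implies
$d\ge0$. The roots $\eta,\beta,\delta$ define a subalgebra $sl(3)$, in which we
identify $e_\eta,e_\beta,e_\delta$ with $E_{12},E_{23},E_{13}$. Consider the
lowering operator of Nagel and Moshinsky \cite{NM},
$$b=(m+1)E_{31}-E_{32}E_{21}.$$
A vector $v\in V^y_E$ of a test module is killed by $E_{12}$, $E_{23}$ and
$E_{13}$. Hence
$$E_{23}bv=0,\qquad E_{13}bv=\bigl((m+1)d-(d-m)\bigr)v=m(d+1)v,$$
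and $m(d+1)\ne0$. Moreover $b$ commutes with $e_\gamma$ for
$\gamma\in E\setminus\{\beta\}$. So $(y,E)\to(y-\delta,E)\to(z,E)$. \qed

\begin{Pro}\label{exist}
There is an irreducible test module $V$ such that $\supp V+Q^I=S$ and $e_\gamma$
is locally nilpotent on $V$ for all $\gamma\in\Delta^I\cap R$.
\end{Pro}

{\it Proof.} Each of the following countably many tasks can be carried out above
any marked weight.

1) Adjoin a given set $C\cap R$ to $E$. Here $b=1$.

2) Force a given wide or unbounded root, by Lemmas \ref{wide} and
\ref{unbounded}.

3) For a given $x\in S$, reach a weight $y$ with $y-x\in Q^++Q^I$ which is
$\Phi$-dominant and satisfies $x\in K_\Phi(y)$, for some full $\Phi$. The first
condition is achieved by Lemmas \ref{most} and \ref{unbounded}. Then take a large
full $\Phi$ and $K_\Phi(\mu)\subset S$ containing $x,y$, replace $y$ by $y^\mu$,
and use (\ref{K}).

Carry out all the tasks in one sequence, and let $V$ be given by Lemma
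\ref{limit}. By 1), the $e_\gamma$ are locally nilpotent on $V$. The sequence
also forces each bounded $\beta\in P$. This is clear if $\beta$ is not integral.
Otherwise apply 3) to a point $x\in S^{\omega_\beta}$ with $\la x,\beta\ra<0$. The
resulting $y$ lies in $S^{\omega_\beta}$ and has $\la y,\beta\ra<0$, so
$s_\beta y\notin S$.

Thus $f_\alpha$ is injective on $V$ for all $\alpha\in P_\Phi$ and all full
$\Phi$. For $x,y,\Phi$ as in 3), the set $\supp V$ contains $y-\pi$, and hence
$D_\Phi(y-\pi)$, for all $\pi\in\Z_+P_\Phi$. By (\ref{K}), $x\in\supp V+Q^I$. \qed

\section{The supports of irreducible weight modules}

\begin{The}\label{main}
Let $\gg$ be a root reductive direct limit Lie algebra. For a subset
$S\subset\gh^*$ the following are equivalent.

{\rm (i)} $S$ is the support of an irreducible weight $\gg$-module.

{\rm (ii)} $S$ is a local support.

{\rm (iii)} $S$ is polyhedral for some shadow, and has no walls and no flats.

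The shadow in {\rm (iii)} is that of every module in {\rm (i)}. In particular, an
increasing union of supports of irreducible weight $\gg$-modules is the support
of an irreducible weight $\gg$-module.
\end{The}

{\it Proof.} Propositions \ref{local} and \ref{nec} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii), and the shadow is determined by $S$.
Condition (ii) is preserved by increasing unions. It remains to prove
(iii)$\Rightarrow$(i).

An irreducible weight $[\gg,\gg]$-module extends to $\gg$ with any prescribed
extension of one of its weights \cite[Proposition 2]{DP}. So we may assume
$\gg=[\gg,\gg]$. Choose $R$ as in Lemma \ref{face}(i), and fix $\lambda\in S$. For
the components $C$ of $\Delta^I$ choose numbers $t_C\in\C$ which are linearly
independent over $\Q$ modulo the $\Q$-span of $1$ and the
$\la\lambda,\alpha\ra$, $\alpha\in\Delta$. Each root is orthogonal to almost all
$\gamma_C$, so $\nu=\sum t_C\gamma_C$ is a well-defined weight. The set $S+\nu$ is
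polyhedral and satisfies (G). It has no walls and no flats, because these involve
only roots orthogonal to $\Delta^I$. Let $V$ be given by Proposition \ref{exist}
for $S+\nu$. If $\gamma\in C\cap R$ is not orthogonal to $\gamma_C$, then $\gamma$
is not integral, so $f_\gamma$ is injective on $V$.

Let $e_C,h_C,f_C$ be the $sl(2)$-triple of $\gamma_C$. These triples commute with
one another. Let $U'$ be the Ore localization of $U$ at all the $f_C$. Then
$V'=U'\otimes_UV$ is an irreducible $U'$-module. By \cite[Section 4]{M} the maps
$$\Theta_C(u)=\sum_{i\ge0}\binom{-t_C}{i}(\operatorname{ad}f_C)^i(u)f_C^{-i}$$
are commuting automorphisms of $U'$. Each $u$ is fixed by almost all of them, so
their product is defined, as in \cite{FGM}. Let $M$ be $V'$ twisted by this
product. It is a weight module with
$$\supp M=\supp V-\nu+\sum_C\Z\gamma_C.$$

The element $\Omega_C=(h_C+1)^2+4f_Ce_C$ commutes with all $f_{C'}$, so it is fixed
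by the twist. Since $e_C$ is locally nilpotent on $V$, it acts locally finitely on
$V$, on $V'$ and on $M$, with eigenvalues in
$(\la\lambda,\gamma_C\ra+2t_C+\Z)^2$. The eigenvalues of $h_C$ on $M$ lie in
$\la\lambda,\gamma_C\ra+\Z$. So $f_Ce_C$ acts locally finitely on $M$ with non-zero
eigenvalues. Hence every $U$-submodule of $M$ is stable under all $f_C^{-1}$, and
$M$ is irreducible over $\gg$.

The set $\supp M$ is stable under adding $\pm\gamma_C$, and under adding $-\gamma$
for each $\gamma\in C\cap R$ not orthogonal to $\gamma_C$. If $\gamma\ne\gamma_C$
is such a root, so is $\gamma_C-\gamma$. Hence $\supp M$ is stable under adding
$\gamma$ too. These roots generate $\Z C$, and therefore
$\supp M=\supp V-\nu+Q^I=S$. \qed

{\bf Example 1.} Let $\gg=A(\infty)$ and $\Delta^F=\Delta^I=\emptyset$, so that the
shadow is a linear order on the indices. The initial segments form a compact space
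$\Xi$. The map $q\mapsto(A\mapsto\theta_A(q))$ identifies $Q$ with the locally
constant integer functions on $\Xi$ vanishing at the two trivial segments. Taking
suprema, one sees that the polyhedral sets containing $\lambda$ are exactly the
sets
$$S_d=\{\lambda+q\mid q\in Q,\ \theta_A(q)\le d(A)\text{ for all }A\in\Xi\}.$$
Here $d:\Xi\to\Z_+\cup\{\infty\}$ is lower semicontinuous, vanishes at the trivial
segments, and is finite at some segment separating any two given indices.
Consecutive indices $k<l$ give a wall if and only if, for $A=\{i\le k\}$,
$$\lambda_k-\lambda_l+2d(A)-d(A\setminus\{k\})-d(A\cup\{l\})\in\Z_+.$$
For a dense order there are no walls. In that case $S_d$ is a support unless, for
some $i<j$, the weight $\lambda$ is constant on $[i,j]$ and $d$ is constant on the
segments separating $i$ from $j$.

{\bf Example 2.} Let $\gg=A(\infty)$, with a block $B=\{1,2,\dots\}$ whose roots
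lie in $\Delta^F$, followed by a block $\{l\}$. The set
$S=\{x\in Q\mid x_i\le1\text{ for }i\in B\}$ is polyhedral, with
$\mu_n=\vep_1+\dots+\vep_n-n\vep_l$. The only root of $P$ is unbounded and there
are only two blocks, so $S$ is a support. However, the irreducible modules with
highest weights $\mu_n$ are finite-dimensional, and their limit has only the
weights of $S$ with $x_l\le1$.

\section{Pseudo highest weight modules}
Following \cite{DP}, an irreducible weight module is a {\it pseudo highest weight
module} if $\Delta^I=\emptyset$, and is {\it finite integrable} if
$\Delta=\Delta^F$. Irreducible modules with bounded multiplicities are determined
by their supports, see \cite{GP} and, for superalgebras, \cite{GPS}. This fails
for pseudo highest weight modules, at both extremes.

\begin{Pro}\label{many}
Let $\gg=A(\infty)$. There are continuum many pairwise non-isomorphic irreducible
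weight modules with a common support, such that

{\rm (i)} $\Delta=\Delta^F$, or alternatively

{\rm (ii)} $\Delta^F=\Delta^I=\emptyset$.
\end{Pro}

{\it Proof.} (i) Let $\nu^1\subset\nu^2\subset\cdots$ be Young diagrams with
$|\nu^n|=n$ and unbounded first rows. Let $M_n$ be the irreducible $gl(n)$-module
with highest weight $\nu^n$. By the branching rule, $M_n$ embeds into the subspace
of $M_{n+1}$ on which $E_{n+1,n+1}$ acts as $1$. The limit is irreducible over
$A(\infty)$. Its weights are the points of $(1,1,\dots)+Q$ with non-negative
coordinates. Indeed, if such a point has $x_i=1$ for $i>r$, then
$(x_1,\dots,x_n)$ is dominated by $\nu^n$ once $\nu^n_1\ge r$. All strings in this
set are finite. An isomorphism between two such limits identifies their
$sl(n)$-modules $M_n$ for large $n$, so the two sequences of diagrams eventually
agree. There are continuum many sequences, and each eventually agrees with only
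countably many.

(ii) Order the indices as $1<2<\cdots$, and take $\mu$ with
$\mu_i-\mu_j\notin\Z$ for $i\ne j$. Let $\mathfrak l$ be the sum of $\gh$ and the
copies of $sl(3)$ on the triples $\{3t-2,3t-1,3t\}$, and let $\gamma_t$ be their
highest roots. Let $N_t$ be the irreducible Verma module of the $t$-th copy with
highest weight given by $\mu$. Choose $m_t\ne0$ in its two-dimensional weight space
of weight $\mu-\gamma_t$. Let $N$ be the irreducible $\mathfrak l$-submodule of
$\bigotimes_tN_t$ generated by $\bigotimes_tm_t$, this vector having weight
$\lambda=\mu-\sum_t\gamma_t$. Let $M$ be the irreducible quotient of the module
parabolically induced from $N$.

For $\alpha\in R$, the $\alpha$-strings of $M$ are bounded above and $\alpha$ is
not integral, so $f_\alpha$ is injective. Hence $\Delta^+=R$, and
$\supp M=\supp N-Q^+$ does not depend on the $m_t$. The module $N$ is recovered
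from $M$ as the sum of the weight spaces in one coset of the root lattice of
$\mathfrak l$. If $(m_t)$ and $(m'_t)$ give isomorphic modules $N$, then $m_t$ and
$m'_t$ have the same annihilator in $U(sl(3))$ for almost all $t$. By Schur's lemma
they are then proportional. So there are continuum many isomorphism classes. \qed

Part (i) shows that Theorem 6(ii) of the arXiv version of \cite{DP}, which asserts
that finite integrable modules are determined by their supports, does not hold as
stated. We have not used that assertion. It remains open which of the sets in
Theorem \ref{main} are the support of only one irreducible module.

\end{document}
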